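\documentclass{ws-p9-75x6-50}

\begin{document}

\title{Binary black hole coalescence: transition from inspiral to plunge
along eccentric and inclined orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{We describe the transition from inspiral to plunge for a small body
on an eccentric, inclined orbit around a spinning black hole, driven by any
smooth local force, without orbit averaging. The last orbits obey an
area-preserving map, with error $O(\sqrt{\nu})$ in the mass ratio $\nu$. We
prove that, for every initial probability density, the state at the onset of
plunge becomes uniformly distributed over an explicit set as $\nu\to0$. The polar
phase of the plunge is in general not uniform, and its distribution is periodic
in $\ln\nu$.}

Many of the compact objects that LISA should see falling into massive black
holes will reach their last bound orbit with appreciable eccentricity and
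inclination. The end of the signal then depends on how long the body whirls near
the top of the radial potential barrier, and on the polar angle at which it
falls in. Waveform and population studies therefore need to know which plunges
can follow a given inspiral, and how often each occurs.

For quasi-circular orbits the answer is essentially unique. It is given by the
transition equation of Buonanno and Damour~\cite{BD2} and of Ori and
Thorne~\cite{OT}, which has since been identified with Painlev\'e~I~\cite{CFJ,RM},
extended to inclined orbits~\cite{AH} and carried to high orders in
$\nu^{1/5}$~\cite{CK,HKPC}. For eccentric equatorial orbits,
O'Shaughnessy~\cite{OS} found that the duration of the transition is effectively
random and estimated its distribution; see also Becker and Hughes~\cite{BH}.
Barack {\em et al.}~\cite{BCLLP} have recently given a matched expansion for
equatorial orbits. They assume a single separatrix crossing, whose phase is an
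input. For orbits both eccentric and inclined there are numerical models by
Sundararajan~\cite{Sun} and by Yin and Lo~\cite{YL}. The latter label the
transitions by two free phases at the last apastron.

With one fast frequency, the pseudo-phase at a separatrix crossing is known to be
uniformly distributed~\cite{N17,NO20}. With two, the inspiral passes through
resonances~\cite{FH} that accumulate at the separatrix. Neishtadt and
Okunev~\cite{NO21} justified averaging in this situation, with error
$O(\sqrt\nu\,|\ln\nu|)$ for most orbits of a generic system, and obtained capture
probabilities. The plunge, however, is decided by energy differences of order
$\nu$. Here we determine the distribution on this finer scale, jointly with the
polar phase. We need no condition on the resonances, and the separatrix may be
crossed many times.

Two ingredients enter: a map for the last orbits, and a balance law for the
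phase-space density. Set $G=c=M=1$ and let $|a|<1$ be the spin. We use
Boyer--Lindquist coordinates and momenta per unit reduced mass. Axisymmetry leaves the
variables $z=(r,\theta,p_r,p_\theta,L)$, with Lebesgue measure $d\Gamma$. We study
\begin{equation}
\frac{dz}{dt}=X(z)+\nu f(z,\nu)\,,
\label{eom}
\end{equation}
where $X$ generates Kerr geodesics and $f$ is any vector field smooth in
$(z,\nu)$ outside the horizon. Thus $f$ contains both the radiation reaction and
the finite-mass corrections to the Hamiltonian. The effective-one-body equations
of Buonanno and Damour~\cite{BD2} have this form, with $a=0$. In limiting
quantities $f$ means $f(z,0)$.

Let $P=(E,L,Q)$ be the geodesic constants, regarded as functions of $z$. Put
$\Delta=r^2-2r+a^2$ and $v=\Delta p_r$. In Mino time~\cite{Mino}, defined by
$dt=T\,d\lambda$, geodesics obey $dr/d\lambda=v$ and $d\theta/d\lambda=p_\theta$, with
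\begin{eqnarray}
v^2&=&R(r;P)\equiv[E(r^2+a^2)-aL]^2-\Delta\,[r^2+(L-aE)^2+Q]\,,\nonumber\\
p_\theta^2&=&Q-\cos^2\theta\,[a^2(1-E^2)+L^2/\sin^2\theta]\,,\label{geo}\\
T&=&\partial_ER/(2\Delta)+a^2E\cos^2\theta>0\,.\nonumber
\end{eqnarray}
We take $E<1$, $L\neq0$ and $Q>0$. The polar motion is then periodic, with a
phase $q$ advancing at a constant rate $dq/d\lambda=\Upsilon(P)$.

On the separatrix, $R=(1-E^2)(r_a-r)(r-r_*)^2(r-r_b)$, where the apastron $r_a$
exceeds the radius $r_*$ of the unstable spherical orbit. Since
$R(0)\le0\le R(r_+)$, the root $r_b$ lies between $0$ and the horizon $r_+$. For
nearby $P$, let $r_c(P)$ be the local minimum of $R$ close to $r_*$, and define
\begin{equation}
D=R(r_c;P)\,,\qquad x=D/\nu\,,\qquad Y=(L,Q)\,.
\end{equation}
Bound orbits have $D<0$, while for $D>0$ the barrier is open. As
$\partial_ED=2\Delta\,T|_{r_c,\,\theta=\pi/2}>0$, we can use $(D,Y)$ in place of
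$P$. Let ${\cal S}$ be a connected open piece of the separatrix, parametrized by $Y$,
and ${\cal P}$ the adjoining connected region of eccentric bound orbits.

On ${\cal S}$ the variable $y=1/(r-r_*)$ satisfies
$(dy/d\lambda)^2=\kappa^2[(y-y_0)^2-y_1^2]$. This gives the known critical geodesics
\begin{equation}
\frac1{r-r_*}=y_0\pm y_1\cosh\kappa\lambda\,,\qquad
y_{0,1}=\frac12\left(\frac1{r_a-r_*}\mp\frac1{r_*-r_b}\right),
\label{hom}
\end{equation}
with $\kappa^2=(1-E^2)(r_a-r_*)(r_*-r_b)$. The plus sign in the first formula is
the homoclinic orbit $r_h(\lambda)$. The minus sign, for $\lambda<0$, is the
critical plunge. We introduce the following functions on ${\cal S}$:
\begin{equation}
\sigma=\frac{\Upsilon}{\kappa}\,,\qquad A=\frac{4\kappa}{y_1}\,,\qquad
\Theta(q)=\int_{-\infty}^{\infty}T\,f\cdot\nabla D\;d\lambda\,.
\label{mel}
\end{equation}
The integral is a Melnikov function~\cite{Mel}, taken along $r_h(\lambda)$ with
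polar phase $q+\Upsilon\lambda$. It converges because $\nabla D$ vanishes on
spherical orbits, the fact that keeps circular orbits circular~\cite{KO}. We write
$\bar\Theta$ for its mean over $q$.

Call the {\em midpoint} of a whirl the instant at which $v=0$ (if $D<0$) or
$r=r_c$ (if $D>0$). Let $x_n$ be the value of $x$ at the $n$th midpoint, and $q_n$
the polar phase at the next apastron. We shall show that the transition is governed by
\begin{equation}
x_{n+1}=x_n+\Theta(q_n)\,,\quad
q_{n+1}=q_n+\alpha-\sigma\ln|x_{n+1}|\,,\quad
\alpha\equiv\sigma\ln\frac{A^2}{\nu}\,.
\label{map}
\end{equation}
The error is $O(\sqrt\nu)$, uniformly for $Y$ in a compact set and
$K^{-1}\le|x_n|,|x_{n+1}|\le K$, with $K$ fixed. The term $\Theta$ is the push
towards the plunge received during one radial excursion. The logarithm is the polar
phase accumulated during the next whirl. Equation~(\ref{map}) is a separatrix map
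of the Zaslavsky--Filonenko--Chirikov type~\cite{ZF,Chi}, with a net drift
$\bar\Theta$. We denote it by $S$. Being a product of two shears of the cylinder
$(x,q)$, it preserves area and is invertible, up to null sets.

The plunge begins at the first midpoint with $x>0$, that is, at the first passage
through $r=r_c$. At that instant we record $Y$, the overshoot $x$ and the plunge phase
\begin{equation}
\psi=q+\frac{\sigma}{2}\ln\frac{A^2}{\nu x}\,.
\label{psi}
\end{equation}
The pair $(x,\psi)$ is the last iterate of $S$. Down to any fixed radius outside the
horizon, the body then follows the critical plunge (\ref{hom}) with polar phase
$\psi+\Upsilon\lambda$, again to $O(\sqrt\nu)$. The final states whose whole past
under $S$ is bound form the set
\begin{equation}
B=\{(x,\psi):\ x>0\,,\ \ S^{-n}(x,\psi)\in\{x<0\}\ \ \mbox{for all}\ n\ge1\}\,.
\end{equation}

Finally, let $\tau=\nu t$, and let $\langle\cdot\rangle$ be the average over a
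bound torus with the measure induced by $d\Gamma$. The adiabatic inspiral is
$dP/d\tau=F(P)\equiv\langle f\cdot\nabla P\rangle$. Our main result is the following.

{\em Suppose that $\bar\Theta>0$ on ${\cal S}$. Let the initial data of
Eq.~(\ref{eom}) have any $\nu$-independent probability density $\rho_0(z)$,
carried by tori whose adiabatic inspirals stay in ${\cal P}$ until they end on
${\cal S}$. Let $\Pi(dY)$ be the distribution of these end points. Then $B$ has area
$2\pi\bar\Theta$, the probability of plunging tends to one as $\nu\to0$, and the
total variation distance between the distribution of $(Y,x,\psi)$ and
\begin{equation}
\Pi(dY)\;\frac{{\bf 1}_B(x,\psi)\,dx\,d\psi}{2\pi\bar\Theta}
\label{law}
\end{equation}
tends to zero.}

The function $\Theta$ may change sign, and $\rho_0$ may be concentrated in an
arbitrarily small ball. The derivation has six steps.

(a) {\em The map.} Near $r_c$ put $\xi={\rm sgn}(r-r_c)\sqrt{R-D}$, which is
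smooth, and $u_\pm=\xi\pm v$. Then $(u_+,u_-,q,Y)$ are phase-space coordinates and
$D=-u_+u_-$ exactly. Fix a small box $|u_\pm|\le d$ on which
$k\equiv\partial_r\xi>0$; note that $k=\kappa$ at $u_\pm=0$. With $ds=k\,d\lambda$,
Eq.~(\ref{eom}) gives
\begin{equation}
\frac{du_\pm}{ds}=\pm u_\pm+O(\nu)\,,\quad
\frac{dY}{ds}=O(\nu)\,,\quad
\frac{dq}{d\lambda}=\Upsilon+O(\nu)\,,\quad
\frac{dx}{ds}=g\,,
\label{box}
\end{equation}
where $g=Tf\cdot\nabla D/k$ is smooth and vanishes at $u_+=u_-=0$.

Follow an orbit from its entry at $|u_-|=d$, $s=0$, for as long as
$|u_-|\ge\max(|u_+|,\sqrt{\nu/2K})$. On this arc $u_-=u_-(0)e^{-s}+O(\nu)$. Hence
the arc lasts $O(|\ln\nu|)$, and $x$ changes by $O(d)$ whatever its size. If $x$
is bounded, the relation $|u_+|=\nu|x/u_-|$ also gives
$\int|u_+|\,ds=O(\sqrt\nu)$.

Compare the arc, at equal $s$, with the geodesic $u_+=0$, $u_-=u_-(0)e^{-s}$ having
the same initial $q$ and $Y$. The differences in $u_\pm$ and $Y$ are
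$O(|u_+|+\nu+\nu s)$, whose integral is $O(\sqrt\nu)$. So $\lambda$ and $q$ differ
by $O(\sqrt\nu)$. The same holds for the change of $x$, because $\partial_qg$ also
vanishes at $u_\pm=0$. The arc ends with $|u_-|=O(\sqrt\nu)$, so the rest of the
geodesic integral of $g$ is $O(\sqrt\nu)$ too.

Suppose the value of $x$ predicted by this integral has modulus at least $1/K$. The
arc cannot end at $|u_-|=\sqrt{\nu/2K}\ge|u_+|$, since there $|x|\le1/2K$. It
therefore ends at the midpoint $|u_+|=|u_-|=\sqrt{\nu|x|}$. From there $u_+$ grows
by the factor $e^s[1+O(\sqrt\nu)]$, and the orbit leaves the box along the time
reverse of such an arc. An orbit arriving from outside has $u_->0$. Since
$u_+=-\nu x/u_-$, it leaves outwards if $x<0$ and inwards if $x>0$.

Outside the box the orbit follows one of the geodesics (\ref{hom}) for a bounded
time, with error $O(\nu)$. On both geodesics the nonzero coordinate behaves near
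$r_*$ as $|u|=Ae^{-\kappa|\lambda|}[1+O(u)]$. The Mino time between a midpoint and
the origin of $\lambda$ on an adjacent geodesic is thus
\begin{equation}
\frac1{2\kappa}\ln\frac{A^2}{\nu|x|}+O(\sqrt\nu)\,.
\label{half}
\end{equation}
The drift of $Y$ adds only $O(\nu\ln^2\nu)$. Joining the pieces gives
Eq.~(\ref{map}) and the statements following Eq.~(\ref{psi}). The same estimates
hold backwards in time.

We have also obtained a bound for large $x$. If $|D|\le2\delta$, with
$\delta\ll d^2$ fixed, there is a constant $K_0$ such that a midpoint with $x>K_0$
is preceded, a time $O(|\ln\nu|)$ earlier, by one with $x>1$.

(b) {\em The area of $B$.} Let ${\cal O}$ be the set of points with $x>0$ whose
preimage under $S$ has $x<0$. Let ${\cal I}$ be the set with $x<0$ whose preimage has
$x>0$. Their areas are the integrals of the positive and negative parts of $\Theta$, so
$|{\cal O}|-|{\cal I}|=2\pi\bar\Theta$. Up to null sets, iteration maps the points of
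${\cal I}$ that return to $x>0$ bijectively onto ${\cal O}\setminus B$, preserving
area. It suffices to show that almost every point of ${\cal I}$ returns.

Choose $\omega/2\pi$ irrational. By Weyl's equidistribution theorem there is an $n$
with $\sum_{i=0}^{n-1}\Theta(q+i\omega)>n\bar\Theta/2$ for all $q$. Put
$h=n\max|\Theta|$, and take a large $Z$ with $\alpha-\sigma\ln Z=\omega$ modulo
$2\pi$. Starting from $x\in[-Z-h,-Z]$, each of the next $n$ steps rotates $q$ by
$\omega+O(1/Z)$, so together they increase $x$. Any $n$ steps change $x$ by at most
$h$. Hence no orbit from ${\cal I}$ ever goes below $-Z-2h$.

The successive images of the non-returning part of ${\cal I}$ therefore lie in a
strip of finite area. They are disjoint, because a point of ${\cal I}$ has no
preimage in $x<0$. As in the usual recurrence argument~\cite{Meiss}, that part must
be null. Thus $|B|=2\pi\bar\Theta$.

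Let $B_N$ be defined like $B$, but with $n\le N$ only. It lies in
$0<x<\max|\Theta|$. Its indicator is locally constant in the parameters
$(\alpha,Y)$, except on the null set where one of the iterates has $x=0$. By
dominated convergence $|B_N|$ is continuous in $(\alpha,Y)$. It decreases to
$2\pi\bar\Theta$, so Dini's theorem gives
\begin{equation}
|B_N\setminus B|\to0\qquad(N\to\infty)\,,
\label{dini}
\end{equation}
uniformly for $\alpha$ on the circle and $Y$ in a compact set.

(c) {\em The adiabatic density at the separatrix.} The Jacobian of
$(p_r,p_\theta)$ with respect to $(E,Q)$ is $T/|2vp_\theta|$, by Eq.~(\ref{geo}).
Near ${\cal S}$ we therefore have
\begin{equation}
d\Gamma=j\,T\,\frac{dr}{|v|}\,dq\,dD\,dY\,,\qquad
j(P)=\frac1{2\Upsilon\,\partial_ED}\,.
\label{meas}
\end{equation}
For smooth $G$ let $I[G]=\oint d\lambda\int G\,dq/2\pi$, taken over one radial
cycle, so that $\langle G\rangle=I[TG]/I[T]$. Near periastron
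$d\lambda=dv/(k\sqrt{v^2+|D|})$. Hence $I[G]$ and $\partial_YI[G]$ are
$O(|\ln|D||)$. For $G=Tf\cdot\nabla D$ the integrand in $v$ stays bounded, and
\begin{equation}
I[T]\,\frac{dD}{d\tau}=I[Tf\cdot\nabla D]\to\bar\Theta\qquad(D\to0^-)\,,
\label{flux}
\end{equation}
locally uniformly in $Y$. Here $I[T]$ is the mean radial period. So $\bar\Theta$ is
fixed by the averaged fluxes, and our hypothesis says that they drive the orbit
across ${\cal S}$.

Until step (f), let $\rho_0$ be a smooth function of $P$ with compact support. Let
$\bar\rho(P,\tau)$ solve
\begin{equation}
(\partial_\tau+F\cdot\partial_P)\,\bar\rho=-b\,\bar\rho\,,\qquad
b=\langle{\rm div}f\rangle\,,\qquad\bar\rho|_{\tau=0}=\rho_0\,.
\label{tr}
\end{equation}
Near ${\cal S}$, use $D$ as the independent variable along characteristics. The
derivatives of $Y$, $\tau$ and $\ln\bar\rho$ are then $O(|\ln|D||)$. They are
independent of $\tau$, and their $Y$-derivatives are $O(\ln^2|D|)$. These bounds are
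integrable. By Gronwall's inequality the characteristic flow extends to $D=0$ and is
uniformly bi-Lipschitz in $(Y,\tau)$. In particular, the set of $P$ whose inspirals end
on ${\cal S}$ is open, and the end point and end time are continuous on it. Moreover
$\bar\rho$ has a continuous limit $\rho_*(Y,\tau)$ at $D=0$, has gradient
$O(|\ln|D||)$, and vanishes for large $\tau$.

Let $m(P)$ be the density of $d\Gamma$ in $P$, equal to $2\pi jI[T]$ in the
coordinates $(D,Y)$. Integrating $\phi(P)\,{\rm div}f$ by parts, for arbitrary
compactly supported $\phi$, gives $\partial_P\cdot(mF)=mb$. By Eq.~(\ref{flux}), the
adiabatic inspirals thus end with the probability density $2\pi j\bar\Theta\rho_*$ in
$(Y,\tau)$. Applying the divergence theorem to $m\bar\rho^2$ gives, for any constant
$\gamma$,
\begin{equation}
\int e^{-\gamma\tau}\,2\pi j\bar\Theta\,\rho_*^2\,dY d\tau
=\int\rho_0^2\,d\Gamma
-\int e^{-\gamma\tau}(\gamma+b)\,\bar\rho^2\,d\Gamma d\tau\,.
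\label{bal1}
\end{equation}

(d) {\em The true orbits arrive in $B$.} The inspirals issuing from the support of
$\rho_0$, with their end points, fill a compact set. Cover it by an open set
$V=V_1\cup V_2$. Here $V_1$ is relatively compact in ${\cal P}$, and $V_2$ is a layer
$|D|<\delta$ over a relatively compact part of ${\cal S}$. Choose $\delta$ so that
the closed layer of twice this width misses the support of $\rho_0$.

Let ${\cal U}$ consist of the bound tori over $V_1$ and the points over $V_2$ with
$r>r_c$. Stop each solution of Eq.~(\ref{eom}) when it leaves ${\cal U}$, which
happens either at $r=r_c$ or over $\partial V$. Let $\rho_\nu(z,\tau)$ be the density
of the solutions not yet stopped, continued along them up to the stop. It obeys
$d\rho_\nu/d\tau=-\rho_\nu\,{\rm div}f$ along each orbit. Fix
$\gamma>2\sup_{\cal U}|{\rm div}f|$. Then $e^{-\gamma\tau}\rho_\nu^2$ decays
exponentially, uniformly in $\nu$.

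By Eq.~(\ref{meas}), the flux through $r=r_c$ is
$j\rho_\nu[1+O(\nu/|v|)]\,dD\,dq\,dY\,dt$, with $|v|=\sqrt{\nu x}$. Now
$dD\,dt=dx\,d\tau$, and Eq.~(\ref{psi}) is a shear. For fixed $\eta>0$, the stops
with $\eta\le x\le K_0$ are therefore distributed as
\begin{equation}
j\,\rho_\nu\,[1+o(1)]\;dx\,d\psi\,dY d\tau\,,
\label{exit}
\end{equation}
with $j$ evaluated on ${\cal S}$. Those with $x<\eta$ have probability
$O(\eta)+o(1)$ in any bounded range of $\tau$. There are none with $x>K_0$, since by
(a) such an orbit would have been stopped at the preceding midpoint.

Now fix $N$ and a large $K$. The points $(x,\psi)$ for which one of the iterates
$S^0,\dots,S^{-N}$ has $|x|<1/K$ fill an area of at most $4\pi(N+1)/K$. Take any
other point with $0<x\le K_0$ outside $B_N$. For small $\nu$, uniformly in this
point, its true past follows $S^{-1}$ up to a midpoint with $x>0$. This part of the
orbit stays away from the support of $\rho_0$, so $\rho_\nu=0$ at the point. Let
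$\nu\to0$, then $K\to\infty$, then $N\to\infty$. Equation~(\ref{dini}) gives
\begin{equation}
\int_{x\ge\eta}e^{-\gamma\tau}j\,\rho_\nu\rho_*\,(1-{\bf 1}_B)\,
dx\,d\psi\,dYd\tau\to0\,.
\label{supp}
\end{equation}

(e) {\em They fill $B$ uniformly.} We use the device, familiar for transport
equations~\cite{DL}, of following both a density and its square. Along a subsequence,
$\rho_\nu$ and $\rho_\nu^2$ have weak-$*$ limits $w_1$ and $w_2\ge w_1^2$ on bounded
ranges of $\tau$. Both vanish for $D>0$, where the past of each geodesic leaves
${\cal U}$ in finite time. Multiplying the transport equations for $\rho_\nu$ and
$\rho_\nu^2$ by $\nu$ gives $X\cdot\nabla w_i=0$ in the sense of distributions.

The ratio of the polar to the radial frequency is analytic on ${\cal P}$ and diverges
at ${\cal S}$. It is therefore irrational almost everywhere, and the geodesic flow is
ergodic on almost every torus. Hence $w_1$ and $w_2$ depend only on $(P,\tau)$.

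Extend $\bar\rho$ to $0\le D\le\delta$ as $\rho_*(1-D/\delta)$, so that it vanishes
over $\partial V$. Let $J_\nu$ be the expectation of
$e^{-\gamma\tau}(\rho_\nu-2\bar\rho)$ at the stop, orbits that never stop
contributing zero. Differentiating this quantity along orbits and averaging gives
\begin{eqnarray}
J_\nu&=&-\int\rho_0^2\,d\Gamma
-\int e^{-\gamma\tau}(\gamma+{\rm div}f)\,\rho_\nu^2\,d\Gamma d\tau\nonumber\\
&&-\,2\int e^{-\gamma\tau}\rho_\nu\,
(\partial_\tau+f\cdot\nabla-\gamma)\,\bar\rho\;d\Gamma d\tau\,.
\label{bal2}
\end{eqnarray}
No term of order $1/\nu$ appears, because $X\cdot\nabla\bar\rho=0$. The lack of
smoothness of $\bar\rho$ is handled by mollifying it in $(P,\tau)$. This is allowed
because its gradient and the density of $d\Gamma$ in $P$ are at most logarithmically
singular, hence square integrable.

Pass to the limit in Eq.~(\ref{bal2}), average over tori, use Eq.~(\ref{tr}) and add
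Eq.~(\ref{bal1}). The result is
\begin{eqnarray}
&&\lim J_\nu+\int e^{-\gamma\tau}\,2\pi j\bar\Theta\,\rho_*^2\,dYd\tau\nonumber\\
&&\qquad=-\int e^{-\gamma\tau}(\gamma+b)\,(w_2-2w_1\bar\rho+\bar\rho^2)\,
d\Gamma d\tau\;\le\;0\,,
\label{ineq}
\end{eqnarray}
where the last integral is over the bound tori. The stops over $\partial V$
contribute a non-negative amount to $J_\nu$. Those with $x<\eta$ contribute at least
$-O(\eta)-o(1)$. For the others we use Eq.~(\ref{exit}). We also replace
$2\pi\bar\Theta$ by $\int{\bf 1}_B\,dx\,d\psi$, according to (b), and note that
\[
(\rho_\nu-\rho_*{\bf 1}_B)^2=\rho_\nu^2-2\rho_\nu\rho_*+\rho_*^2{\bf 1}_B
+2\rho_\nu\rho_*(1-{\bf 1}_B)\,.
\]
Every sequence $\nu\to0$ has a subsequence of the above kind. So
Eqs.~(\ref{supp}) and (\ref{ineq}) yield
\begin{equation}
\limsup_{\nu\to0}\int_{\eta\le x\le K_0}e^{-\gamma\tau}j\,
(\rho_\nu-\rho_*{\bf 1}_B)^2\,dx\,d\psi\,dYd\tau=O(\eta)\,,
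\end{equation}
where we take $K_0\ge\max|\Theta|$. On a bounded range of $\tau$ containing the
support of $\rho_*$, the Cauchy--Schwarz inequality turns this into an $L^1$ bound.
The density $j\rho_*{\bf 1}_B$ has total mass one. Letting $\eta\to0$ therefore gives
convergence in total variation, and integrating over $\tau$ gives Eq.~(\ref{law}). By
(a), the orbits that cross $r_c$ with $x\ge\eta$ do plunge.

(f) {\em Arbitrary initial densities.} This step follows an idea of
Eagleson~\cite{Eag}. The true distribution of $(Y,x,\psi)$ and the measure
(\ref{law}) both depend linearly on $\rho_0$, with norm at most one from $L^1$ to
total variation. By approximation, the result holds for every density that is constant
on tori. For the same reason it suffices to treat continuous $\rho_0(z)$ of compact
support.

Equation~(\ref{eom}) is autonomous. For small $\nu$, evolving $\rho_0$ through a
bounded time $t$ therefore does not change the distribution of $(Y,x,\psi)$. We may
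then replace $\rho_0$ by the mean of its evolutions over $0\le t\le t_0$. As
$\nu\to0$ this tends in $L^1$ to the corresponding mean under the geodesic flow. As
$t_0\to\infty$ the latter tends to $\langle\rho_0\rangle$, by the mean ergodic
theorem. Since $\rho_0$ and $\langle\rho_0\rangle$ have the same $\Pi$, the proof is
complete.

When $\Theta>0$ everywhere the result takes an elementary form. Then $x$ increases at
every step, and $B=\{0<x<\Theta(\chi)\}$, where $\chi=\psi-\alpha+\sigma\ln x$ is the
polar phase at the last apastron. At given $Y$, Eq.~(\ref{law}) has two direct uses.

(i) It tells how to sample plunges without evolving the inspiral. The phase $\chi$ has
density $\Theta(\chi)/(2\pi\bar\Theta)$, and $U=x/\Theta(\chi)$ is uniform on $(0,1)$
and independent of $\chi$. To leading order $U$ is the free parameter $U_a$ of Yin
and Lo~\cite{YL}. By Eq.~(\ref{half}), the Mino time from the last apastron to the top
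of the barrier is $[\ln(A^2/\nu\Theta(\chi))-\ln U]/(2\kappa)$, where $-\ln U$ is a
standard exponential variable.

(ii) It gives the distribution of the plunge phase, which fixes the polar angle at
which the body falls in. Integrating over $B$, we find
\begin{equation}
\mbox{mean of }e^{in\psi}=\frac{(A^2/\nu)^{in\sigma}}{1-in\sigma}\;
\frac1{2\pi\bar\Theta}\int_0^{2\pi}\Theta(\chi)^{1-in\sigma}e^{in\chi}\,d\chi\,.
\label{four}
\end{equation}
As $\nu$ decreases, this distribution rotates rigidly, with period $2\pi/\sigma$ in
$\ln\nu$. {\em It is uniform if and only if $\Theta$ is constant.} Indeed, suppose that
all the coefficients with $n\ne0$ vanish. The map
$\chi\mapsto\chi-\sigma\ln\Theta(\chi)$ then sends $\Theta\,d\chi$ to a measure of
constant density $\bar\Theta$. This map has unit slope at a maximum of $\Theta$.
Considering a short interval around that point gives $\max\Theta\le\bar\Theta$, so
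$\Theta$ is constant. The converse is immediate.

Two further consequences deserve notice. (1) The averaged fluxes do not determine the
statistics of the plunge, even as $\nu\to0$. Add a smooth axisymmetric term
$\nu\,\delta H$ to the Hamiltonian. This leaves $F$ unchanged, since the flows generated
by $E,L,Q$ preserve each torus and its measure. By Eq.~(\ref{geo}), $Q$ generates
$2\Upsilon\partial_q-2a^2E\cos^2\theta\,X$. On ${\cal S}$, therefore, $D$ generates
$2\Delta_*(T_*X-\Upsilon\partial_q)$, where a star denotes the value on the spherical
orbit at the same polar phase. Put $W=T\,\delta H$. Since
$\Upsilon\partial_qT=dT_*/d\lambda$, the integrand in Eq.~(\ref{mel}) changes by
$2\Delta_*[\Upsilon\partial_qW-d(T_*\delta H)/d\lambda]$. Hence
\begin{equation}
\delta\Theta(q)=2\Delta_*\Upsilon\,\frac{d}{dq}\int_{-\infty}^{\infty}
(W-W_*)\,d\lambda\,.
\label{cons}
\end{equation}
Take for instance the quadrupole-like term $W=\beta\cos^2\theta/r$. Each harmonic
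$e^{inq}$ of $\cos^2\theta$ is multiplied in the integral by
\begin{equation}
\beta\int_{-\infty}^{\infty}\left(\frac1{r_h}-\frac1{r_*}\right)
e^{in\Upsilon\lambda}d\lambda
=-\frac{2\pi\beta}{\kappa\,y_1r_*^2}\,
\frac{\sinh n\sigma\zeta}{\sin\zeta\,\sinh n\pi\sigma}\,,
\end{equation}
where $\cos\zeta=(y_0+1/r_*)/y_1$ and $0\le\zeta<\pi$ (with the obvious limit at
$\zeta=0$). This factor never vanishes for $\beta\ne0$. If $\Theta$ was a positive
constant, a small $\beta$ thus makes the plunge phase non-uniform, by an amount
independent of $\nu$. A large $\beta$ makes $\Theta$ change sign, and the general set
$B$ is then needed.

(2) In the non-spinning equations of Buonanno and Damour~\cite{BD2}, angular momentum
is lost at the rate $\nu^2\hat\Phi/\Omega$. Here $\Omega$ is the angular velocity in
the orbital plane and $\nu^2\hat\Phi>0$ is the energy flux. The deformation of the
Hamiltonian is spherically symmetric and drops out, by Eq.~(\ref{cons}). There remains
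the constant
\begin{equation}
\Theta=2E\,r_*^4\int_{-\infty}^{\infty}
\left(\frac{\Omega_*}{\Omega}-1\right)\hat\Phi\;dt\,.
\end{equation}
It is positive, because $\Omega\propto(r-2)/r^3$ decreases for $r>r_*>4$. Our
hypothesis therefore holds at every eccentricity $0<e<1$. For small $e$ one has
$\kappa\propto e^{1/2}$ and $\Theta\propto e^{1/2}$, while the depth of the radial well
scales as $e^3$. A single push $\nu\Theta$ becomes comparable to this depth at
$e\sim\nu^{2/5}$, where $1/\kappa\sim\nu^{-1/5}$. These are the length and time scales
of the quasi-circular transition, which takes over there.

This last comparison is only a scaling estimate. Equation~(\ref{law}) has been proved
for $\nu\to0$ at fixed nonzero eccentricity, and without a rate of convergence. It
applies to smooth local equations of motion, such as those of effective-one-body type.
To apply it to the exact, history-dependent self-force, one would first have to reduce
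that force to the form (\ref{eom}) across the separatrix.

\end{document}
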